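# How Small Can the Factorization Norm of a Biclique-Free Matrix Be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The factorization norm $\gamma_2$ of a Boolean matrix of degeneracy $d$ is $O(\sqrt d)$. Balla, Hambardzumyan and Tomon proved that this is tight for every matrix with no $2\times2$ all-ones submatrix. We ask what happens when the forbidden submatrix is $t\times t$, for a larger constant $t$.

We show that the square-root law fails, and that no other fixed power replaces it. For every $\varepsilon>0$ there is a $t$ and there are arbitrarily large $N\times N$ Boolean matrices with $N^{2-\varepsilon}$ ones, no $t\times t$ all-ones submatrix, and $\gamma_2\le N^{\varepsilon}$. In the other direction, for each fixed $t$ the norm is $\Omega_t(d^{1/(2t-2)})$. Both statements have analogues for $L^1$ norms of exponential sums over sets of integers with no $t\times t$ sumset. We do not determine how the optimal exponent depends on $t$, but we show that improving our converse to a polylogarithmic dependence would prove the log-rank conjecture.

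## 1 Introduction

The *factorization norm* $\gamma_2(M)$ of a real matrix $M$ is the least value of $\max_i\|u_i\|\cdot\max_j\|v_j\|$ over all families of vectors with $M_{ij}=\langle u_i,v_j\rangle$. It is a smooth substitute for rank. It gives lower bounds in communication complexity and determines hereditary discrepancy up to logarithmic factors [MNT20]. For Boolean matrices, a basic problem is to read off $\gamma_2$ from the pattern of ones.

One natural parameter is the *degeneracy* $\operatorname{dgc}(M)$, the largest $d$ such that some submatrix has at least $d$ ones in every row and column. We always have $\gamma_2(M)=O(\sqrt{\operatorname{dgc}(M)})$. The all-ones matrix shows that there is no general converse, so one has to exclude large all-ones submatrices. Call $M$ *$K_{t,t}$-free* if it has no $t\times t$ all-ones submatrix.

For $t=2$ the problem is solved. Balla, Hambardzumyan and Tomon [BHT25] showed that every $K_{2,2}$-free matrix has $\gamma_2=\Theta(\sqrt{\operatorname{dgc}})$. For larger $t$, it is known that bounded $\gamma_2$ forces bounded degeneracy [Tom25, BHT25], but the bounds in those papers are far from polynomial in $\gamma_2$. This leaves the following question.

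> For a fixed $t>2$, is the factorization norm of a $K_{t,t}$-free matrix still of order $\sqrt{\operatorname{dgc}}$? If not, is it at least a power of the degeneracy, and can that power be chosen independently of $t$?

**Contributions.** We answer all three parts. The square-root law fails for large $t$. The norm is always at least a power of the degeneracy. The power must tend to zero as $t$ grows. Our examples are almost as dense as possible and have almost the smallest possible norm, on a polynomial scale.

**Exponential sums.** Littlewood's problem asks how small $\int_0^1|\sum_{a\in A}e(a\theta)|\,d\theta$ can be for a finite set $A\subset\mathbb Z$, where $e(\theta)=e^{2\pi i\theta}$. Inverse theorems say that sets for which it is very small have additive structure. We show that this principle has a limit. The integral can be as small as $|A|^{\varepsilon}$ for a nearly dense set in which every sumset $B+C$ has a summand of bounded size.

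**Open problems.** Our upper and lower bounds on the exponent are far apart as functions of $t$. We discuss the gap in Section 7.

### 1.1 Related Work

**Zarankiewicz problems for the factorization norm.** Tomon [Tom25] proved that a $K_{t,t}$-free matrix with $\gamma_2\le\gamma$ has degeneracy at most $t^{O(\gamma^8)}$. Balla, Hambardzumyan and Tomon [BHT25] obtained $C(\gamma)\,t$, which has the optimal dependence on $t$. These results are aimed at bounded $\gamma$. We fix $t$ and let $\gamma$ grow. A bound for nearly regular $K_{2,2}$-free matrices also appears in [CHH+25], and Goh and Hatami [GH25] prove further structural results for bounded $\gamma_2$.

**Small norm without large rectangles.** The closest earlier construction is in [BHT25]. It gives $n\times n$ matrices with $\gamma_2\le\gamma$ and no monochromatic square of side greater than $2^{3-\gamma}n$. There the forbidden square grows with the matrix, whereas we need it to have constant size.

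Our starting point is the complement of the *sink function*, which Chattopadhyay, Mande and Sherif [CMS20] used to refute the log-approximate-rank conjecture. They observed that it has small Fourier norm, and they analyzed its rectangles using Shearer's lemma. Our analysis is a variant of theirs. Sampling a tensor power to destroy small substructures is also an established technique; see [BS92, AS99].

**The inverse Littlewood problem.** The $L^1$ norm above is always $\Omega(\log|A|)$ [Kon81, MPS81]. Bloom and Green [BG26] showed that large sets with norm $O(\log|A|)$ contain long arithmetic progressions. Burgin and Mao [BM26] study the geometry of subsets of $\mathbb Z^d$ with norm $|A|^{o(1)}$. Our examples lie just beyond that range.

### 1.2 Results

All logarithms are base $2$, except for $\ln$.

**Definition 1.1.** For $t\ge2$, let $c(t)$ be the infimum of all $c$ such that every $K_{t,t}$-free Boolean matrix satisfies $\operatorname{dgc}(M)=O_{t,c}(\gamma_2(M)^c)$.

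In this notation, [BHT25] gives $c(2)=2$.

#### 1.2.1 Matrices

Our main theorem shows that $c(t)$ is unbounded.

**Theorem 1.2.** Let $t\ge16$, $g=\lfloor\log t\rfloor$ and $\varepsilon=9\log(g+1)/g$. For infinitely many $N$ there is a $K_{t,t}$-free $N\times N$ Boolean matrix $M$ with at least $N^{2-\varepsilon}$ ones and $\gamma_2(M)\le N^{\varepsilon}$. Moreover,
$$c(t)\ \ge\ \frac{g/8-1}{\log(g+1)}.$$

The trace norm of $M$ is at most $N\gamma_2(M)$. So the theorem also gives $K_{t,t}$-free graphs on $2N$ vertices with at least $N^{2-\varepsilon}$ edges whose eigenvalues have absolute values summing to at most $2N^{1+\varepsilon}$.

The next theorem shows that $c(t)$ is finite.

**Theorem 1.3.** For $t\ge2$, every $K_{t,t}$-free Boolean matrix satisfies
$$\operatorname{dgc}(M)\le 2t\cdot32^t\cdot\gamma_2(M)^{2t-2}.$$

Together they give $\Omega(\log t/\log\log t)\le c(t)\le 2t-2$.

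#### 1.2.2 Sets of integers

For finite $A\subset\mathbb Z$ write $W(A)=\int_0^1|\sum_{a\in A}e(a\theta)|\,d\theta$. A subset of an abelian group is *$K_{t,t}$-free* if it contains no sumset $B+C$ with $|B|=|C|=t$. Such a set of integers contains no arithmetic progression of length $2t-1$.

**Theorem 1.4.** For every $\varepsilon>0$ there is a $t$ such that, for infinitely many $N$, some $K_{t,t}$-free set $A\subseteq\{0,\dots,N-1\}$ has $|A|\ge N^{1-\varepsilon}$ and $W(A)\le N^{\varepsilon}$.

**Corollary 1.5.** Every finite $K_{t,t}$-free set $A\subset\mathbb Z$ satisfies $|A|\le 4t\cdot32^t\cdot W(A)^{2t-2}$.

Thus a family of sets with $W(A)=|A|^{o(1)}$ and $|A|\to\infty$ must contain arbitrarily large sumsets, and no fixed positive exponent is enough to force this.

#### 1.2.3 Connection to the log-rank conjecture

The log-rank conjecture of Lovász and Saks [LS88] says that Boolean matrices of rank $r$ have deterministic communication complexity $(\log r)^{O(1)}$. It would follow if the lower bound on $c(t)$ in Theorem 1.2 were polynomially tight.

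**Theorem 1.6.** If $c(t)\le(\log t)^{O(1)}$, then the log-rank conjecture is true.

## 2 Preliminaries

### 2.1 Norms

We use the following standard properties of $\gamma_2$; see [LMSS07, LSS08, BHT25]. Here $\|\cdot\|_{\rm tr}$ is the sum of the singular values.

**Fact 2.1.**

1. Deleting or duplicating rows and columns does not increase $\gamma_2$.
2. $\gamma_2(M\otimes M')=\gamma_2(M)\gamma_2(M')$.
3. For all vectors $\alpha,\beta$, we have $\|\operatorname{diag}(\alpha)M\operatorname{diag}(\beta)\|_{\rm tr}\le\gamma_2(M)\|\alpha\|\|\beta\|$.
4. A nonzero Boolean matrix has $1\le\gamma_2(M)\le\sqrt{\operatorname{rank}M}$.

For a function $f=\sum_\chi c_\chi\chi$ on a finite abelian group, let $\|f\|_{\mathcal A}=\sum_\chi|c_\chi|$. This norm is submultiplicative and does not increase under composition with an affine map. The indicator of a coset has norm $1$.

Writing $\chi(x+y)=\chi(x)\chi(y)$ shows that the matrix $(f(x+y))_{x,y}$ has $\gamma_2\le\|f\|_{\mathcal A}$. In the same way, any finite matrix of the form $(\mathbf 1_A(x+y))_{x,y}$ with $A\subset\mathbb Z$ has $\gamma_2\le W(A)$.

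### 2.2 Counting

An $m\times n$ Boolean matrix has at most $\operatorname{dgc}(M)(m+n)$ ones. To see this, repeatedly delete a row or column containing at most $\operatorname{dgc}(M)$ ones.

For a Boolean matrix $B$, let $\tau_t(B)$ be the probability that $B(x_a,y_b)=1$ for all $a,b\in[t]$. Here the rows $x_1,\dots,x_t$ and columns $y_1,\dots,y_t$ are independent and uniform. For a subset $S$ of a finite abelian group, $\tau_t(S)$ refers to the matrix $\mathbf 1_S(x+y)$.

We need a special case of Finner's inequality.

**Fact 2.2** ([Fin92]). Let $(X_e)_{e\in E}$ be independent random variables. Let $E_1,\dots,E_g\subseteq E$ cover each element of $E$ exactly twice. If the event $F_i$ depends only on $(X_e)_{e\in E_i}$, then $\Pr[\bigcap_iF_i]\le\prod_i\Pr[F_i]^{1/2}$.

## 3 A Gadget with Small Norm and Few Bicliques

Both constructions start from a set $S$ of constant size with two properties. Avoiding $g$ disjoint cosets costs only $g+1$ in norm, because their indicators add. But each coset forces a sumset inside $S$ to lose a constant factor in density, and these losses multiply.

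The number of ways to arrange the losses does not depend on the size of the sumset. So for a large constant $s$, the probability of seeing a $K_{s,s}$ is at most $2^{-gs/2}$.

**Lemma 3.1.** Let $p$ be a prime, $g\ge4$ and $s=2p^{g-1}$. There is a finite vector space $V$ over $\mathbb F_p$ and a set $S\subseteq V$ with
$$|S|\ge|V|/2,\qquad\|\mathbf 1_S\|_{\mathcal A}\le g+1,\qquad\tau_s(S)\le2^{-gs/2}.$$

*Proof.* Let $V$ have one coordinate $z_{ij}$ for each pair $1\le i<j\le g$. Let $\pi_i:V\to\mathbb F_p^{g-1}$ be the projection to the coordinates whose pair contains $i$. Define
$$C_i=\{z: z_{ij}=0\text{ for all }j>i,\ \ z_{ji}=1\text{ for all }j<i\}.$$
Then $C_i=\pi_i^{-1}(\sigma_i)$ for some point $\sigma_i$. For $i<j$, the cosets $C_i$ and $C_j$ prescribe different values of $z_{ij}$, so they are disjoint.

Let $S=V\setminus\bigcup_iC_i$. Its density is $1-gp^{1-g}\ge1/2$. Since $\mathbf 1_S=1-\sum_i\mathbf 1_{C_i}$, its norm is at most $g+1$.

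It remains to bound $\tau_s$. For a tuple $U=(U_1,\dots,U_g)$ of subsets of $\mathbb F_p^{g-1}$, define
$$P_U=\{x:\pi_ix\in U_i\text{ for all }i\},\qquad Q_U=\{y:\pi_iy\notin\sigma_i-U_i\text{ for all }i\}.$$
Let $u_i$ be the density of $U_i$. Each coordinate is read by exactly two of the projections, so Fact 2.2 gives
$$\frac{|P_U|}{|V|}\cdot\frac{|Q_U|}{|V|}\le\prod_{i=1}^g\sqrt{u_i(1-u_i)}\le2^{-g}.$$

Suppose that $x_a+y_b\in S$ for all $a,b\in[s]$, and take $U_i=\{\pi_ix_1,\dots,\pi_ix_s\}$. Then every $x_a$ lies in $P_U$. Every $y_b$ lies in $Q_U$, because $\pi_i(x_a+y_b)\ne\sigma_i$ for all $a$ and $i$. There are $2^{gp^{g-1}}=2^{gs/2}$ tuples $U$. A union bound gives $\tau_s(S)\le2^{gs/2}\cdot2^{-gs}$. $\square$

## 4 Biclique-Free Matrices of Small Norm

Under tensor powers, the norm, the density and the biclique probability all multiply. We sample as many rows and columns as the biclique probability allows. Sampling cannot increase the norm, and it does not change the size of the forbidden biclique.

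**Lemma 4.1.** Let $B$ be a Boolean matrix in which at least half of the entries are ones. Suppose that $\tau_t(B)\le\beta^t$ for some $t\ge2$ and $0<\beta\le1/4$. Let $R\ge1$ be an integer and $N=\lfloor\beta^{-R/4}\rfloor$.

Then there is a $K_{t,t}$-free $N\times N$ Boolean matrix $M$ with at least $2^{-R-1}N^2$ ones and $\gamma_2(M)\le\gamma_2(B)^R$. Consequently,
$$c(t)\cdot\log\gamma_2(B)\ \ge\ \tfrac14\log(1/\beta)-1. \tag{1}$$

*Proof.* Form $M$ by choosing $N$ rows and $N$ columns of $B^{\otimes R}$ independently and uniformly. By Fact 2.1, $\gamma_2(M)\le\gamma_2(B)^R$ for every outcome.

Let $X\in[0,1]$ be the fraction of ones in $M$, so $\mathbb EX\ge2^{-R}$. Let $Z$ be the indicator that $M$ contains a $t\times t$ all-ones submatrix. Any fixed $t$ row positions and $t$ column positions form one with probability $\tau_t(B)^R$. Hence
$$\mathbb EZ\le N^{2t}\beta^{tR}\le\beta^{tR/2}\le4^{-R}\le2^{-R-1}.$$
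So some outcome has $X-Z\ge2^{-R-1}$. Since $X\le1$, this outcome has $Z=0$ and $X\ge2^{-R-1}$.

This matrix has degeneracy at least $2^{-R-2}N$. For every $c>c(t)$ we therefore have $2^{-R-2}N=O_{t,c}(\gamma_2(B)^{cR})$. Taking logarithms, dividing by $R$ and letting $R\to\infty$ gives (1). $\square$

*Proof of Theorem 1.2.* Since $2^g\le t$, it is enough to forbid $K_{2^g,2^g}$. Apply Lemma 3.1 with $p=2$, so that $s=2^g$, and let $B(x,y)=\mathbf 1_S(x+y)$. Then $\gamma_2(B)\le g+1$, and Lemma 4.1 applies with $\beta=2^{-g/2}$ and $N=\lfloor2^{gR/8}\rfloor$.

For large $R$ we have $N^{\varepsilon}\ge(g+1)^R\ge2^{R+1}$. This gives the bounds on the norm and on the number of ones. The bound on $c(t)$ follows from (1), since $c(t)\ge c(2^g)$. $\square$

The same lemma turns any upper bound on $c(t)$ into a large rectangle in a low-rank matrix. We use the theorem of Nisan and Wigderson [NW95] in the following form. The log-rank conjecture holds if every Boolean matrix of rank $r\ge2$ has a monochromatic submatrix containing a $2^{-(\log 2r)^{O(1)}}$ fraction of its entries.

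*Proof of Theorem 1.6.* Take a Boolean matrix of rank $r\ge2$. Complementing if necessary, we obtain a matrix $B$ of rank at most $k=r+1$ in which at least half of the entries are ones. Let $\beta_0$ be the largest fraction of entries covered by an all-ones submatrix of $B$. We may assume $\beta_0\le1/8$.

A row of $B$ is determined by its entries in a spanning set of at most $k$ columns, so $B$ has at most $2^k$ distinct rows. For a nonempty set $I$ of rows, let $Q(I)$ be the set of columns that equal one on all of $I$. The rows in $I$ lie in the affine span of at most $k+1$ of them, and those rows already determine $Q(I)$. So there are at most $2^{k(k+1)}$ possible sets $Q(I)$.

Pair each such set $Q$ with the set $P$ of all rows that equal one on $Q$. Every all-ones submatrix lies inside one of the resulting all-ones submatrices $P\times Q$. With $t=k(k+1)$, a union bound gives
$$\tau_t(B)\le2^{k(k+1)}\beta_0^t=(2\beta_0)^t.$$
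Apply (1) with $\beta=2\beta_0$ and $\gamma_2(B)\le\sqrt k$. We get
$$\log(1/\beta_0)\le2\,c\big(k(k+1)\big)\log k+5.$$
Under the hypothesis, the right side is polylogarithmic in $r$. $\square$

## 5 Sumset-Free Sets with Small Exponential Sums

Sampling points at random would destroy the bound on the Fourier norm. Instead we restrict the tensor power to a random affine subspace. Points of a subspace are not independent, but every large sumset contains a smaller one whose generators are.

**Lemma 5.1.** Let $p,g,s$ be as in Lemma 3.1, and let $t=p^{2s}$. If $n,R\ge1$ satisfy $p^n\le2^{gR/8}$, then there is a $K_{t,t}$-free set $T\subseteq\mathbb F_p^n$ with
$$|T|\ge2^{-R-1}p^n,\qquad\|\mathbf 1_T\|_{\mathcal A}\le(g+1)^R.$$

*Proof.* Let $\phi_1,\dots,\phi_R:\mathbb F_p^n\to V$ be independent, uniformly random affine maps. Let
$$T=\{x:\phi_r(x)\in S\text{ for all }r\}.$$
The norm bound holds for every outcome, by submultiplicativity. The expected density of $T$ is at least $2^{-R}$.

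Call a tuple $(b_1,\dots,b_s,c_1,\dots,c_s)$ *independent* if the $2s-2$ vectors $b_i-b_1$ and $c_j-c_1$, for $i,j\ge2$, are linearly independent. Any sets $B,C$ of size $t$ contain an independent tuple with $b_i\in B$ and $c_j\in C$. Indeed, we can choose its elements greedily, since each step excludes a coset with at most $p^{2s-3}<t$ points.

Fix an independent tuple and one random map $\phi(x)=Lx+z$. Let $z'\in V$ be a fresh uniform vector, and put
$$x_i=Lb_i+z',\qquad y_j=Lc_j+z-z'.$$
Then $\phi(b_i+c_j)=x_i+y_j$. The differences $x_i-x_1$ and $y_j-y_1$ are the images under $L$ of linearly independent vectors, so they are independent and uniform. Given $L$, the pair $(x_1,y_1)$ is uniform. Hence all $2s$ points $x_i,y_j$ are independent and uniform.

It follows that all sums $b_i+c_j$ lie in $T$ with probability $\tau_s(S)^R\le2^{-gsR/2}$. There are at most $p^{2sn}\le2^{gsR/4}$ tuples. So $T$ fails to be $K_{t,t}$-free with probability at most $2^{-gsR/4}\le2^{-R-1}$.

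As in Lemma 4.1, some outcome is $K_{t,t}$-free and has density at least $2^{-R-1}$. $\square$

We move $T$ to the integers by using its coordinates as digits. The next lemma bounds the cost of doing so. It is a standard estimate, and we prove it in the appendix.

**Lemma 5.2.** Let $q=2p$ and $D(\theta)=\sum_{x=0}^{p-1}e(x\theta)$. For all real $\alpha_0,\dots,\alpha_{n-1}$,
$$\int_0^1\prod_{j=0}^{n-1}\big|D(q^j\theta+\alpha_j)\big|\,d\theta\le(2+\ln p)^n.$$

*Proof of Theorem 1.4.* Fix $g$ and $p$, to be chosen later. For each $n$, let $R=\lceil8n\log p/g\rceil$ and take $T$ from Lemma 5.1. Identify $\mathbb F_p$ with $\{0,\dots,p-1\}$, and set
$$q=2p,\qquad N=q^n,\qquad A=\Big\{\sum_{j=0}^{n-1}x_jq^j:x\in T\Big\}.$$

First we check that $A$ is $K_{t,t}$-free. Suppose $b_i+c_j\in A$ for distinct integers $b_1,\dots,b_t$ and distinct integers $c_1,\dots,c_t$. Let $a_{ij}\in T$ be the digit vector of $b_i+c_j$. Adding two elements of $A$ produces no carries in base $q$, so
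$$a_{ij}+a_{11}=a_{i1}+a_{1j}$$
holds coordinatewise. Thus $T$ contains the sumset of $\{a_{i1}\}_{i\le t}$ and $\{a_{1j}-a_{11}\}_{j\le t}$. Both sets have $t$ distinct elements modulo $p$, which is a contradiction.

Next we bound $W(A)$. Write $\mathbf 1_T(x)=\sum_\xi c_\xi\,e(\xi\cdot x/p)$. Then
$$\sum_{a\in A}e(a\theta)=\sum_\xi c_\xi\prod_{j=0}^{n-1}D(q^j\theta+\xi_j/p).$$
By Lemmas 5.1 and 5.2, and since $R\le8n\log p/g+1$,
$$W(A)\le(g+1)\Big(p^{8\log(g+1)/g}\,(2+\ln p)\Big)^n,\qquad|A|\ge\tfrac14\,p^{(1-8/g)n}.$$

We may assume $\varepsilon<1$. Choose $g$ so that $8\log(g+1)/g\le\varepsilon/2$, which also gives $8/g\le\varepsilon/2$. Then choose $p$ so that $2+\ln p<p^{\varepsilon/2}$. For all large $n$ we get $W(A)\le N^{\varepsilon}$ and $|A|\ge N^{1-\varepsilon}$. The value of $t$ depends only on $g$ and $p$. $\square$

## 6 A Polynomial Lower Bound on the Norm

We now prove Theorem 1.3. A small norm forces pairs of rows to share many columns, and the counting argument of Kővári, Sós and Turán [KST54] then finds a biclique.

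The only difficulty is that column sums may be very uneven. Following the treatment of $t=2$ in [BHT25], we handle this by weighting the trace norm according to degrees.

**Lemma 6.1.** Let $M$ be a Boolean matrix with $m$ rows, $h$ ones, positive column sums $b_j$, and $\gamma_2(M)\le\gamma$. For ordered pairs of rows, possibly equal, define
$$\kappa(i,i')=\sum_jM_{ij}M_{i'j},\qquad w(i,i')=\sum_j\frac{M_{ij}M_{i'j}}{b_j}.$$
Then
$$\sum_{i,i'}w(i,i')=h\qquad\text{and}\qquad\sum_{i,i'}w(i,i')\,\kappa(i,i')\ge\frac{h^2}{\gamma^2m}.$$

*Proof.* Column $j$ contributes $b_j^2/b_j$ to the first sum, which proves the first claim.

Let $Y=M\operatorname{diag}(b)^{-1/2}$ and $H=Y^\top Y$, so that $H_{jj}=1$. Let $X=Y\operatorname{diag}(b)=M\operatorname{diag}(b)^{1/2}$. By Fact 2.1, $\|X\|_{\rm tr}\le\gamma\sqrt{mh}$.

Take the polar decomposition $Y=UH^{1/2}$, where $U$ has operator norm at most $1$ and $U^\top Y=H^{1/2}$. Then
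$$\|X\|_{\rm tr}\ge\operatorname{tr}(U^\top X)=\sum_jb_j\,(H^{1/2})_{jj}.$$

Put $\rho_j=(H^2)_{jj}$. Let $\lambda\ge0$ be distributed according to the spectral measure of $H$ at the $j$-th basis vector. Hölder's inequality gives
$$1=\mathbb E\lambda\le(\mathbb E\lambda^{1/2})^{2/3}(\mathbb E\lambda^2)^{1/3},$$
so $(H^{1/2})_{jj}\ge\rho_j^{-1/2}$. Since $\sum_jb_j=h$, Jensen's inequality now yields
$$\gamma\sqrt{mh}\ \ge\ \sum_jb_j\rho_j^{-1/2}\ \ge\ h^{3/2}\Big(\sum_jb_j\rho_j\Big)^{-1/2}.$$
Hence $\sum_jb_j\rho_j\ge h^2/(\gamma^2m)$. Finally,
$$\sum_jb_j\rho_j=\sum_{j,j'}\frac1{b_{j'}}\sum_{i,i'}M_{ij}M_{ij'}M_{i'j}M_{i'j'}=\sum_{i,i'}w(i,i')\,\kappa(i,i').\qquad\square$$

*Proof of Theorem 1.3.* Let $d=\operatorname{dgc}(M)$ and $\gamma=\gamma_2(M)$. We may assume $M\ne0$, so $d,\gamma\ge1$.

Choose an $m_0\times n_0$ submatrix with all row and column sums at least $d$. Transposing if necessary, assume $m_0\ge n_0$. This submatrix has at most $2dm_0$ ones, so at least half of its rows have sum at most $4d$. Keep only these rows, and let $m\ge n_0/2$ be their number. They contain at least $dm$ ones.

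Now delete every column that has fewer than $d/4$ remaining ones. This removes at most $n_0d/4\le dm/2$ ones. We are left with a $K_{t,t}$-free matrix with $m$ rows and $h\ge dm/2$ ones. Its row sums are at most $4d$ and its column sums are at least $d/4$.

Let $\ell=d/(4\gamma^2)$. If $\ell<2t$, then $d<8t\gamma^2$ and we are done. So assume $\ell\ge2t$.

By Lemma 6.1, $\sum w\kappa\ge2\ell h$. Pairs with $\kappa<\ell$ contribute at most $\ell h$ to this sum. Since $w\le4\kappa/d$, the remaining pairs satisfy
$$\sum_{\kappa\ge\ell}\kappa^2\ge\frac d4\cdot\ell h\ge\frac{\ell d^2m}8,\qquad\text{and therefore}\qquad\sum_{\kappa\ge\ell}\kappa^t\ge\frac{\ell^{t-1}d^2m}8. \tag{2}$$

On the other hand, any $t$ columns are all ones in at most $t-1$ rows. So for each row $i$,
$$\sum_{i'}\binom{\kappa(i,i')}t\le(t-1)\binom{4d}t\le\frac{t\,(4d)^t}{t!}.$$
For $\kappa\ge2t$ we have $\binom\kappa t\ge(\kappa/2)^t/t!$. Summing over $i$ gives
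$$\sum_{\kappa\ge\ell}\kappa^t\le t\cdot8^td^tm. \tag{3}$$

Comparing (2) and (3) and substituting $\ell=d/(4\gamma^2)$, we obtain
$$d\le8t\cdot8^t\,(4\gamma^2)^{t-1}=2t\cdot32^t\gamma^{2t-2}.\qquad\square$$

*Proof of Corollary 1.5.* Assume $A\ne\emptyset$. Consider the matrix $\mathbf 1_A(x+y)$ with $x\in\{1,\dots,L\}$ and $y\in A-\{1,\dots,L\}$. It is $K_{t,t}$-free and has $\gamma_2\le W(A)$. It has $L|A|$ ones, $L$ rows and at most $L+\operatorname{diam}(A)$ columns. So its degeneracy is at least $L|A|/(2L+\operatorname{diam}A)$. Apply Theorem 1.3 and let $L\to\infty$. $\square$

## 7 Conclusion and Open Problems

For $K_{t,t}$-free matrices, the factorization norm and the degeneracy are polynomially related for each fixed $t$, but the exponent is not bounded uniformly in $t$. Several quantitative questions remain.

- How fast does $c(t)$ grow? We only know that it lies between $\Omega(\log t/\log\log t)$ and $2t-2$. A polylogarithmic upper bound would prove the log-rank conjecture. A polynomial lower bound need not contradict that conjecture, since $\gamma_2$ can be much smaller than rank.
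- What is the first $t$ with $c(t)>2$? Theorem 1.2 gives $c(2^{128})>2$, and we have not tried to optimize this. For $t=3$ we only know $2\le c(3)\le4$.
- In Theorem 1.4, our $t$ is doubly exponential in $g\log p$, whereas for matrices it is singly exponential in $g$. Can the bound for integers be brought in line with the bound for matrices?

## A Omitted Proof from Section 5

*Proof of Lemma 5.2.* Let $\|\theta\|$ denote the distance from $\theta$ to the nearest integer. Then $|D(\theta)|\le\min\{p,\,1/(2\|\theta\|)\}$.

Fix $\theta$. For each $l\in\{0,\dots,p\}$, at most two of the points $\theta+k/q$ with $0\le k<q$ have distance from the integers in $[l/q,(l+1)/q)$. Since $q=2p$,
$$\frac1q\sum_{k=0}^{q-1}|D(\theta+k/q)|\le\frac{2p}q+\sum_{l=1}^{p}\frac2q\cdot\frac q{2l}\le2+\ln p.$$

Let $F\ge0$ be continuous and $1$-periodic, and let $\alpha$ be real. Substituting $\theta=(\varphi+k)/q$ gives
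$$\int_0^1|D(\theta+\alpha)|\,F(q\theta)\,d\theta=\int_0^1F(\varphi)\cdot\frac1q\sum_{k=0}^{q-1}\Big|D\Big(\frac{\varphi+k}q+\alpha\Big)\Big|\,d\varphi\le(2+\ln p)\int_0^1F(\varphi)\,d\varphi.$$
Applying this $n$ times removes the factors one at a time and proves the lemma. $\square$
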